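\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SU}{SU}

\title{The van de Ven problem for Hermitian locally symmetric spaces}
\author{Claude}
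\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact complex submanifolds with split tangent sequence in all compact Hermitian symmetric spaces and in all quotients of bounded symmetric domains.
On universal covering spaces, they are the graphs of holomorphic maps between the two factors of a totally geodesic product.
In particular, in a quotient of a Lie ball, every one of dimension two or more is totally geodesic, which settles a problem of Mok and Ng.
The main step is that every compact K\"ahler--Einstein manifold with split tangent sequence in a holomorphic cominuscule geometry is locally symmetric.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the theorems}

Terminology is explained in section~\ref{section:definitions}.
A holomorphic immersion \(f\colon S\to X\) \emph{splits} if \(TS\) is a holomorphic direct summand of \(f^*TX\).
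Van de Ven \cite{vdV} proved that the compact split submanifolds of projective space are its linear subspaces.
We solve the same problem in every Hermitian locally symmetric space of compact or noncompact type.
Throughout, \(S\) is compact, connected and of positive dimension.

\begin{theorem}\label{theorem:symmetric}
Suppose that a compact K\"ahler--Einstein manifold \(S\) has a split immersion into a complex manifold which carries a holomorphic cominuscule geometry.
Then the metric of \(S\) is locally symmetric.
\end{theorem}

The ambient manifold need not be compact or K\"ahler, and its geometry need not be flat.

\begin{theorem}\label{theorem:graph}
Suppose that \(X\) is a Hermitian symmetric space of compact type, or the quotient of a bounded symmetric domain by a torsion-free discrete group of automorphisms.
A holomorphic immersion \(f\colon S\to X\) of a compact complex manifold splits if and only if its lift \(\tilde S\to\tilde X\) is an embedding onto the graph of a holomorphic map \(X_1\to X_0\), where
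\[
X_1\times X_0\subset\tilde X
\]
is a totally geodesic complex submanifold which is invariant, together with its product structure, under \(\pi_1(S)\).
In particular, if \(f\) splits then \(\tilde S\cong X_1\) is a Hermitian symmetric space.
\end{theorem}

The factor \(X_0\) can be a point.
In the compact type, \emph{totally geodesic} will always mean totally geodesic after moving by an automorphism of \(X\).

\subsection{Application: total geodesy}

\begin{corollary}\label{corollary:dimension}
Suppose that \(f\colon S\to X\) is a split immersion as in theorem~\ref{theorem:graph}, that \(\tilde X\) is irreducible, and that \(\dim S>d\), where \(d\) depends on the type of \(\tilde X\) as follows.
\[
\begin{array}{c|cccccc}
\text{type} & I_{p,q} & II_n & III_n & IV_n & V & VI\\ \hline
d & (p-1)(q-1) & \binom{n-2}{2} & \binom{n}{2} & 1 & 5 & 10
\end{array}
\]
Then \(S\) is totally geodesic.
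\end{corollary}
\begin{proof}
If \(S\) is not totally geodesic, then \(X_0\) is not a point.
The mixed curvature of \(X_1\times X_0\) vanishes, so in the notation of section~\ref{subsection:triples} the tangent space of \(X_1\) lies in the Peirce space \(V_0(e)\) of some minimal tripotent \(e\).
The table lists \(\dim V_0(e)\).
\end{proof}

\begin{corollary}
Suppose that \(\Omega\) is an irreducible bounded symmetric domain and that \(f\colon S\to\Gamma\backslash\Omega\) is a split immersion.
If the image of \(\pi_1(S)\) is Zariski dense in \(\Aut\Omega\), then \(f\) is a finite covering map.
\end{corollary}
\begin{proof}
The Lie algebra generated by the transvections of \(X_1\times X_0\) is normalized by a Zariski dense subgroup, so is an ideal.
Hence \(X_1\times X_0=\Omega\), and \(X_0\) is a point by irreducibility.
\end{proof}

\subsection{Previously known splitting theorems}

Jahnke \cite{Jahnke} treated complex tori and quadrics, and showed that holomorphic affine and projective connections pass to split submanifolds.
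Ding \cite{Ding} proved that the compact split submanifolds of an irreducible Hermitian symmetric space of compact type are Hermitian symmetric.
In the compact type, the new part of theorem~\ref{theorem:graph} is the determination of the embedding, for instance in Grassmannians.

In the noncompact type, Mok \cite{Mok2005} proved that compact split submanifolds of ball quotients are totally geodesic.
M\"oller and Viehweg \cite{MV} showed that the curves in the moduli space of abelian varieties with split logarithmic tangent sequence are the Kobayashi geodesics.
The closest work to ours is that of Mok and Ng \cite{MokNg}.
They proved total geodesy when all tangent vectors of \(S\) are characteristic, and also when \(\dim S\) is large enough in terms of the domain.
They left as conjectures the sharp dimension bounds for type \(IV\) and for type \(I\) of rank two, and singled out surfaces in quotients of \(IV_4=I_{2,2}\) as the critical case.
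Corollary~\ref{corollary:dimension} settles that case, and gives total geodesy for \(\dim S\ge2\) in \(IV_n\) and for \(\dim S\ge q\) in \(I_{2,q}\).
The examples in section~\ref{section:examples} show that these bounds are sharp for all \(IV_n\) and for \(I_{2,3}\).

Our method comes from McKay's solution of the Hartogs extension problem \cite{McKayHartogs}.
He showed that a reduction of a parabolic geometry to its Levi subgroup is the same thing as a connection on its canonical bundle.
So one class \(\alpha\), the obstruction to such a connection, controls the Atiyah class of the whole tangent bundle.
We show that, along a split submanifold, the part of \(\alpha\) which matters is determined by the canonical bundle \emph{of the submanifold}.
For the identity map, theorem~\ref{theorem:symmetric} is a form of a theorem of Kobayashi and Ochiai \cite{KO}; see also \cite{McKayKE}.
We take the use of K\"ahler--Einstein metrics on split submanifolds from \cite{MokNg}, the projection of vector fields from \cite{Jahnke,Ding}, and integration over a foliation by geodesic disks from Mok \cite{Mok1989}.

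\section{Definitions}\label{section:definitions}

\subsection{Cominuscule geometries}

Take a connected complex semisimple Lie group \(G\) in adjoint form, with a grading \(\g=\g_{-1}\oplus\g_0\oplus\g_1\) for which \(\g_0=[\g_{-1},\g_1]\).
The \emph{grading element} \(H\in\g_0\) acts by \(j\) on \(\g_j\).
Let \(P\) be the parabolic subgroup with Lie algebra \(\g_0\oplus\g_1\), and \(L\) its Levi subgroup with Lie algebra \(\g_0\).
The varieties \(G/P\) are the Hermitian symmetric spaces of compact type.
A \emph{cominuscule geometry} on a complex manifold \(M\) is a holomorphic Cartan geometry modelled on some \(G/P\), say with principal \(P\)-bundle \(E\to M\) and Cartan connection \(\omega=\omega_{-1}+\omega_0+\omega_1\).
The Borel embedding gives one to every quotient of a bounded symmetric domain, after perhaps a finite covering.

Let \(B\) be the Killing form.
The vector bundles associated to \(\g_{-1}\) and \(\g_1\), on which \(P\) acts through \(L\), are \(TM\) and \(T^*M\), paired by \(B\).
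Since \(\g_{-1}\) is abelian,
\begin{equation}\label{equation:Jacobi}
[[x,\eta],y]=[[y,\eta],x],\qquad x,y\in\g_{-1},\ \eta\in\g_1 .
\end{equation}
If \(\beta,\beta'\) are roots of \(\g_{-1}\), then \(\beta+\beta'\) is not a root.
Hence \(\langle\beta,\beta'\rangle\ge0\), with equality just when the root spaces of \(\beta\) and \(-\beta'\) commute.

\subsection{Maps into a cominuscule geometry}

Given a holomorphic map \(f\colon S\to M\), write
\[
T=TS,\qquad V=f^*TM,\qquad \theta=df\colon T\to V,
\]
and let \(\lv\to S\) be the bundle associated to \(\g_0\).
Then \(V\oplus\lv\oplus V^*\) is a bundle of graded Lie algebras.
A splitting is a holomorphic bundle map \(r\colon V\to T\) with \(r\theta=1\).
We write \(p^t\) for the transpose of a bundle map \(p\).

Take holomorphic bundle maps \(\varphi\colon T\to V\) and \(p\colon V\to T\).
In dual local frames \(e_i,e^i\) of \(T,T^*\), define
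\[
C(\varphi,p)=\sum_i[\varphi e_i,p^te^i]\in H^0(S,\lv).
\]
Invariance of \(B\) gives
\begin{equation}\label{equation:moment}
B(A,C(\varphi,p))=\tr(pA\varphi),\qquad A\in\lv .
\end{equation}
For an endomorphism \(F\) of \(V\), define a section \(F^\flat\) of \(\lv\) by \(B(F^\flat,A)=\tr_V(FA)\).

\subsection{Atiyah classes}

The \emph{Atiyah class} \(a(V)\in H^1(S,T^*\otimes\End V)\) of a holomorphic vector bundle is represented by the differences of local holomorphic connections.
It commutes with holomorphic bundle maps.
In Dolbeault cohomology it is represented, up to a universal sign, by the curvature of any Hermitian metric.
The class \(a(T)\) is symmetric in its two covariant arguments, since we can use torsion-free local connections.
Let
\[
c=\tr a(T)\in H^1(S,T^*).
\]

\subsection{Bounded symmetric domains}\label{subsection:triples}

We use the following facts from Loos \cite{Loos}.
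Each tangent space of a bounded symmetric domain \(\Omega\) has a triple product \(\{x,y,z\}=(x\bx y)z\), linear and symmetric in \(x,z\) and conjugate linear in \(y\).
It is parallel, the curvature is \(R(x,\bar y)=-2\,x\bx y\), and the adjoint of \(x\bx y\) is \(y\bx x\).

Vectors \(x,y\) are \emph{strongly orthogonal} if \(x\bx y=0\).
This is equivalent to \(\langle(y\bx y)x,x\rangle=0\), and implies \(\langle x,y\rangle=0\).
The \emph{annihilator} of a set of vectors consists of the vectors strongly orthogonal to all of them.
It is a subtriple, i.e.\ a subspace closed under the triple product.

A \emph{tripotent} is a vector with \(\{e,e,e\}=e\).
The eigenspaces \(V_1(e)\) and \(V_0(e)\) of \(e\bx e\), with eigenvalues \(1\) and \(0\), are strongly orthogonal.
Every vector is a sum \(x=\sum\lambda_ie_i\) of strongly orthogonal tripotents with coefficients \(\lambda_i>0\).
Its \emph{spectral norm} is \(\|x\|=\max\lambda_i\), and \(0\le x\bx x\le\|x\|^2\).

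In Harish-Chandra coordinates centered at any point, \(\Omega\) is the open unit ball of the spectral norm, and the Christoffel symbols vanish at the origin.
For each nonzero tripotent \(u\), the disk \(z\mapsto zu\) is totally geodesic, and is an orbit of a morphism \(\SU(1,1)\to\Aut\Omega\).
If \(\|x\|=1\), let \(e\) be the sum of those \(e_i\) with \(\lambda_i=1\).
Then the \(1\)-eigenspace of \(x\bx x\) is \(V_1(e)\).
Any holomorphic disk in \(\bar\Omega\) which passes through \(x\) lies in the boundary component of \(x\), hence in \(e+V_0(e)\).

\section{Connections on the canonical bundle}

The following is the cominuscule case of McKay's correspondence \cite{McKayHartogs}.

\begin{lemma}\label{lemma:Levi}
For any cominuscule geometry \(E\to M\), the bundle \(E/L\to M\) is an affine bundle under \(T^*M\), isomorphic to the bundle of connections on the canonical bundle.
Its class \(\alpha\in H^1(M,T^*M)\) satisfies
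\[
a(TM)(v)x=[[v,\alpha],x],\qquad \tr a(TM)=\tfrac12\alpha .
\]
\end{lemma}
\begin{proof}
Since \(P=L\ltimes\exp\g_1\), two local holomorphic sections of \(E/L\) differ by \(\exp\eta\) for a unique holomorphic 1-form \(\eta\).
These 1-forms make up a cocycle representing \(\alpha\).
Each section makes \(\omega_0\) into a holomorphic connection on \(TM\).
Moving the section by \(\exp\eta\) adds \([\omega_{-1},\eta]\) to \(\omega_0\).
Finally, \(\tr_{\g_{-1}}[v,\eta]=-\frac12B(H,[v,\eta])=\frac12B(v,\eta)\).
\end{proof}

Given \(f\colon S\to M\), we also write \(\alpha\) for the pullback class in \(H^1(S,V^*)\).
So
\begin{equation}\label{equation:Atiyah}
a(V)(v)x=[[\theta v,\alpha],x].
\end{equation}
For a holomorphic bundle map \(p\colon V\to T\), let \(C_p=C(\theta,p)\), and view it as an endomorphism of \(V\).

\begin{lemma}\label{lemma:trace}
Every holomorphic bundle map \(p\colon V\to T\) satisfies \(C_p^t\alpha=p^tc\) in \(H^1(S,V^*)\).
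\end{lemma}
\begin{proof}
We have \(a(T)(v)px=p\,a(V)(v)x\).
Take the trace in \(v\).
By the symmetry of \(a(T)\), the left side gives \(c(px)\).
By \eqref{equation:Atiyah}, \eqref{equation:Jacobi} and \eqref{equation:moment}, the right side gives
\[
\tr\bigl(v\mapsto p[[x,\alpha],\theta v]\bigr)=B([x,\alpha],C_p)=B(\alpha,[C_p,x]).\qedhere
\]
\end{proof}

If some \(C_p\) is invertible, then \(c\) determines \(\alpha\).
In general we have to control the kernel.

\section{Generic bundle maps}

\begin{proposition}\label{proposition:decomposition}
Suppose that \(f\colon S\to M\) is a holomorphic map from a compact connected complex manifold to a manifold with a cominuscule geometry.
There are holomorphic subbundles \(N,K\subset V\) and \(N',K'\subset V^*\), a holomorphic projection \(\Pi_K\colon V\to K\) and a holomorphic bundle map \(s\colon V\to T\) with the following properties.
\begin{enumerate}
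\item At each point, for some Cartan subalgebra of \(\lv\), the spaces \(N,K\) are sums of root spaces and \(N',K'\) are the sums of the opposite root spaces. Moreover
\[
K=\{x\in V:[x,N']=0\},\qquad K'=\{\eta\in V^*:[\eta,N]=0\}.
\]
\item \(\tr\bigl(q(1-\Pi_K)\theta\bigr)=0\) for every holomorphic \(q\colon V\to T\).
\item \(s^t\) takes values in \(K'\), and \(\alpha=s^tc+\alpha_0\) with \(\alpha_0\in H^1(S,N')\).
\end{enumerate}
\end{proposition}
\begin{proof}
Since \(S\) is compact, every \(L\)-invariant polynomial of \(C_p\) is constant on \(S\).
So the semisimple part of \(C_p\) is a holomorphic section of \(\lv\) with values in a single conjugacy class.
Any subspace defined invariantly from it therefore forms a holomorphic subbundle.
Let \(N\subset V\) and \(N'\subset V^*\) be the generalized kernels of \(C_p\) and \(C_p^t\).
Call \(p\) \emph{generic} if the rank of \(N\) is as small as possible.

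\emph{Step 1: every generic \(p\) gives (1) and (2).}
Let \(\Pi\) be the projection of \(V\) to \(N\) along the other generalized eigenspaces of \(C_p\).
In dual bases \(n_a,n^a\) of \(N,N'\), let
\[
Z=\Pi^\flat=\sum_a[n_a,n^a].
\]
At a point of \(S\), take a Cartan subalgebra of \(\lv\) containing the semisimple part of \(C_p\).
Then \(N\) and \(N'\) are sums of opposite root spaces.
On the root space of a root \(\beta'\) of \(V\), the element \(Z\) acts by \(\sum\langle\beta,\beta'\rangle\), summed over the roots \(\beta\) of \(N\).
All of the terms are nonnegative.
So \(Z\) is diagonalizable with nonnegative eigenvalues on \(V\), and its kernels \(K\subset V\) and \(K'\subset V^*\) satisfy (1).
Let \(\Pi_z\) be its eigenprojections on \(V\), let \(\Pi_K=\Pi_0\), and let \(\theta_z=\Pi_z\theta\).

Take any holomorphic \(q\colon V\to T\).
For small \(t\), exactly \(\operatorname{rank}N\) of the eigenvalues of \(C_{p+tq}=C_p+tC_q\) are close to zero.
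Since \(p\) is generic, they all vanish.
The derivative of their sum at \(t=0\) is \(\tr(\Pi C_q)\).
By \eqref{equation:moment},
\[
0=\tr(\Pi C_q)=B(Z,C_q)=\tr(qZ\theta).
\]
Replace \(q\) by \(q\Pi_z\), to see that
\begin{equation}\label{equation:radical}
\tr(q\theta_z)=0\quad\text{for all \(z>0\) and all holomorphic \(q\colon V\to T\)}.
\end{equation}
This proves (2).

\emph{Step 2: we can choose a generic \(p\) so that \(p^t\) takes values in \(K'\).}
Take a generic \(p\) and let \(p_z=p\Pi_z\).
The section \(C(\theta_z,p_{z'})\) is an eigenvector of \(\ad Z\) with eigenvalue \(z-z'\).
Since \(C_p\) preserves \(N\) and \(N'\), it commutes with \(Z\), and so
\[
C_p=\sum_zC(\theta_z,p_z).
\]
For \(z>0\) and any holomorphic endomorphism \(F\) of \(V\), equations \eqref{equation:moment} and \eqref{equation:radical} give
\[
\tr\bigl(F\,C(\theta_z,p_z)\bigr)=\tr(p_zF^\flat\theta_z)=0.
\]
Hence \(\tr C_p^k=\tr C(\theta_0,p_0)^k\) for all \(k\).
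On the other hand, \(C_{p_0}=\sum_zC(\theta_z,p_0)\) is block triangular for the eigenspaces of \(Z\), with diagonal part \(C(\theta_0,p_0)\).
Therefore \(C_{p_0}\) and \(C_p\) have the same characteristic polynomial, and \(p_0\) is generic.

The map \(p_0^t\) takes values in \(K'\), which commutes with \(N\).
By \eqref{equation:Jacobi}, \(C_{p_0}N=0\).
Comparing ranks, \(N\) is the generalized kernel of \(C_{p_0}\).
So \(p_0\) has the same \(N\) as \(p\), and hence the same \(K'\).
Replace \(p\) by \(p_0\), and define \(N',K,\Pi,\Pi_K\) from this new \(p\).

\emph{Step 3: proof of (3).}
There is a polynomial \(Q\) with \(1-\Pi=C_pQ(C_p)\).
Let \(s=pQ(C_p)\) and \(\alpha_0=\Pi^t\alpha\).
By lemma~\ref{lemma:trace},
\[
\alpha-\alpha_0=Q(C_p^t)C_p^t\alpha=Q(C_p^t)p^tc=s^tc.
\]
The derivation \(C_p\) preserves \(N\), so it preserves \(K'\).
Therefore \(s^t\) takes values in \(K'\).
\end{proof}

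\section{Local symmetry}

We need the Bochner principle \cite{Kobayashi}: on a compact K\"ahler--Einstein manifold, every holomorphic section of \(T^{\otimes k}\otimes(T^*)^{\otimes k}\) is parallel.
We prove theorem~\ref{theorem:symmetric}.

\begin{proof}
Take a splitting \(r\), apply proposition~\ref{proposition:decomposition}, and let \(\theta_K=\Pi_K\theta\).
The endomorphism \(b=r(\theta-\theta_K)\) of \(T\) is holomorphic, hence parallel.
So its Hermitian adjoint \(b^\dagger\) is holomorphic.
Property (2) with \(q=b^\dagger r\) gives \(\tr(b^\dagger b)=0\).
Hence
\begin{equation}\label{equation:rK}
r\theta_K=1 .
\end{equation}
Consequently
\[
a(T)(v)w=r\,a(V)(v)\theta_Kw=r[[\theta_Kw,\alpha],\theta v].
\]
Since \([K,N']=0\), the class \(\alpha_0\) contributes nothing.
So \(a(T)=\Psi(c)\), where \(\Psi\colon T^*\to T^*\otimes\End T\) is the holomorphic bundle map
\[
\Psi(\xi)(v)w=r[[\theta_Kw,s^t\xi],\theta v].
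\]
By the Bochner principle, \(\Psi\) is parallel.

Let \(R\) be the curvature of \(S\), as a \((0,1)\)-form valued in \(T^*\otimes\End T\).
We have shown that \(R-\Psi(\tr R)\) is \(\bar\partial\)-exact.
The Ricci form \(\tr R\) is parallel.
So \(\Psi(\tr R)\) is parallel, and \(\bar\partial^*R=0\) by the second Bianchi identity.
A form which is both \(\bar\partial\)-exact and \(\bar\partial^*\)-closed vanishes.
Therefore \(R=\Psi(\tr R)\) is parallel.
\end{proof}

\section{Quotients of bounded symmetric domains}

Suppose that \(f\colon S\to\Gamma\backslash\Omega\) is an immersion with splitting \(r\).
The domain \(\Omega\) has nonpositive bisectional curvature and negative holomorphic sectional curvature.
By the Gauss equation, the induced metric on \(S\) has negative Ricci curvature.
By the theorem of Aubin and Yau, \(S\) has a K\"ahler--Einstein metric of negative Ricci curvature.
By theorem~\ref{theorem:symmetric}, applied on a finite covering space if need be, \(\tilde S\) is a bounded symmetric domain \(D\).

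We give \(T\) and \(V\) the metrics and connections of \(D\) and \(\Omega\).
Let \(\II=\nabla\theta\), a symmetric bilinear map \(T\times T\to V\), and let \(r^\dagger\colon T\to V\) be the Hermitian adjoint of \(r\).

\begin{lemma}\label{lemma:parallel}
The splitting \(r\) is parallel, and \(\II(u,v)\bx r^\dagger w=0\) for all \(u,v,w\in T\).
\end{lemma}
\begin{proof}
After a finite covering, \(\pi_1(S)\) is a cocompact lattice in the identity component \(G_D\) of \(\Aut D\).
Fix a nonzero tripotent \(u_0\in T_0D\), with its disk and its morphism \(\SU(1,1)\to G_D\).
For \(g\in G_D\), let \(\Delta\) be the image of that disk under \(g\), and let \(u=g_*u_0\).

The line bundle \(T\Delta\) is parallel along \(\Delta\).
So if we follow \(r\) by the orthogonal projection to \(T\Delta\), we get a holomorphic section \(\sigma\) of \(\Hom(V,T\Delta)\) over \(\Delta\).
The curvature of \(T\Delta\) in the direction \(u\) is \(-2\).
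At the center of \(\Delta\), Bochner's formula is therefore
\begin{equation}\label{equation:Bochner}
\partial_u\bar\partial_u|\sigma|^2=|\nabla_u\sigma|^2+\frac{2}{|u|^2}\bigl\langle(1-\theta u\bx\theta u)r^\dagger u,r^\dagger u\bigr\rangle .
\end{equation}
Write \(f|_\Delta\) in Harish-Chandra coordinates as a map \(F\) of the unit disk, with \(F(0)=0\) and \(F'(0)=\theta u\).
The Schwarz lemma gives \(\|F(z)/z\|\le1\).
In particular \(\|\theta u\|\le1\), so both terms on the right of \eqref{equation:Bochner} are nonnegative.

Consider the function \(\phi(g)=|r^\dagger g_*u_0|^2\) on the compact manifold \(\pi_1(S)\backslash G_D\).
The left side of \eqref{equation:Bochner} is a constant multiple of \((A_1^2+A_2^2)\phi\), where \(A_1,A_2\) are the left invariant vector fields given by an orthonormal pair of transvections in \(\mathfrak{su}(1,1)\).
Since \(G_D\) is unimodular, its integral is zero.
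So both terms on the right vanish everywhere.
For every tripotent \(u\in T\),
\begin{equation}\label{equation:equality}
\langle(\nabla_ur)x,u\rangle=0\ \text{ for all }x\in V,\qquad(\theta u\bx\theta u)r^\dagger u=r^\dagger u .
\end{equation}

If \(u\ne0\), then \(r^\dagger u\ne0\), because \(r\) is onto.
Hence \(\|\theta u\|=1\), and \(r^\dagger u\in V_1(e)\), where \(e\) is the tripotent associated to \(\theta u\) in section~\ref{subsection:triples}.
The disk \(F(z)/z\) passes through \(\theta u\), so lies in \(e+V_0(e)\).
Therefore \(\II(u,u)=F''(0)\in V_0(e)\), and
\begin{equation}\label{equation:second}
\II(u,u)\bx r^\dagger u=0 .
\end{equation}

We now polarize.
Take strongly orthogonal tripotents \(e_i\in T\) and let \(u=\sum t_ie_i\).
This is a tripotent whenever each \(|t_i|\) is \(0\) or \(1\).
The left side of \eqref{equation:second} has the form \(\sum c_{ijl}t_it_j\bar t_l\), with \(c_{ijl}=c_{jil}\).
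Varying the phases of the \(t_i\) shows that \(c_{ijl}=0\) for \(l\notin\{i,j\}\).
Taking \(u=e_i\) gives \(c_{iii}=0\).
Taking \(u=t_ie_i+t_le_l\), the coefficient of \(t_i|t_l|^2\) then gives \(c_{ill}=0\).
So \eqref{equation:second} holds for all values of the \(t_i\), hence for all \(u\in T\).
Separating \(u\) from \(\bar u\) gives the second assertion of the lemma.
The same argument applied to the first equation in \eqref{equation:equality} gives \(\nabla^{1,0}r=0\), and \(r\) is holomorphic.
\end{proof}

\begin{proposition}\label{proposition:noncompact}
The lift \(D\to\Omega\) of \(f\) is an embedding onto a graph, as in theorem~\ref{theorem:graph}.
\end{proposition}
\begin{proof}
Let \(W_0\subset V\) be the smallest parallel subbundle whose fibers are subtriples and contain the image of \(\II\).
By lemma~\ref{lemma:parallel}, the annihilator of \(r^\dagger T\) is one such subbundle.
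It is perpendicular to \(r^\dagger T\), so \(W_0\subset\ker r\).
Write \(\theta=\theta_1+\theta_0\), with \(\theta_0\) valued in \(W_0\) and \(\theta_1\) perpendicular to \(W_0\).
Then \(\theta_1\) is parallel, and \(r\theta_1=1\).

The curvature operators \(\theta v\bx\theta w\) preserve the parallel subbundle \(W_0\).
So do their \((0,1)\) covariant derivatives, which are the operators \(\theta v\bx\II(u,w)\).
Take \(y\) in the image of \(\II\).
Then \(\{\theta v,y,y\}\in W_0\).
Also \(\{\theta_0v,y,y\}\in W_0\), because \(W_0\) is a subtriple.
Hence \(x=\theta_1v\) satisfies
\[
\langle(y\bx y)x,x\rangle=\langle\{x,y,y\},x\rangle=0 .
\]
So the annihilator of \(\theta_1T\), a parallel bundle of subtriples, contains the image of \(\II\), and therefore contains \(W_0\).
Let \(W_1\) be the annihilator of \(W_0\).
We have shown that \(\theta_1T\subset W_1\).

Identify tangent vectors of \(\Omega\) with transvections, in the real Lie algebra \(\mathfrak{aut}\,\Omega\).
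Under this identification, the trivial connection on \(D\times\mathfrak{aut}\,\Omega\) is \(\nabla+\ad\theta\).
The subspaces \(\h_i=W_i\oplus[W_i,W_i]\), for \(i=0,1\), are commuting subalgebras.
They are \(\nabla\)-parallel, and are normalized by \(\theta T\subset W_1\oplus W_0\).
So they are constant.

The lift of \(f\) is everywhere tangent to the orbits of \(\h_1\oplus\h_0\), so lies in one orbit.
This orbit is a totally geodesic complex submanifold \(\Omega_1\times\Omega_0\), whose factors have tangent spaces \(W_1\) and \(W_0\).
The component \(f_1\colon D\to\Omega_1\) has differential \(\theta_1\), which is parallel and injective.
So \(f_1\) intertwines the exponential maps, and embeds \(D\) as a totally geodesic submanifold.
Let \(X_1=f_1(D)\) and \(X_0=\Omega_0\).
The construction involves no choices, so it is \(\pi_1(S)\)-invariant.
\end{proof}

\section{Compact Hermitian symmetric spaces}

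Suppose that \(X=G/P\).
For \(x\in X\), let \(\p_x\subset\g\) be the stabilizer and \(\n_x=T_x^*X\) its nilradical.
The bundle \(G/L\to X\) of lemma~\ref{lemma:Levi} is the adjoint orbit \(Y_X\subset\g\) of grading elements, and its fiber over \(x\) is a translate of \(\n_x\).
Since \([A,H]\equiv A\) modulo \(\g_0\oplus\g_1\),
\begin{equation}\label{equation:velocity}
\dot H\equiv\dot x\pmod{\p_x}
\end{equation}
for any curve \(H(t)\in Y_X\) lying over a curve \(x(t)\in X\).

\begin{lemma}\label{lemma:compact.symmetric}
If \(f\colon S\to X\) is a split immersion, then \(S\) is a Hermitian symmetric space of compact type.
\end{lemma}
This is Ding's theorem \cite{Ding} when \(X\) is irreducible.
\begin{proof}
Take a splitting \(r\).
The images under \(r\) of the vector fields in \(\g\) span \(T\), so \(S\) is homogeneous, and it is projective.

Take a holomorphic 1-form \(\xi\) on \(S\).
Then \(\nu=r^t\xi\) is a holomorphic section of \(V^*\subset S\times\g\), so is constant.
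Any local holomorphic section \(H\) of \(f^*Y_X\) satisfies \(B(H,\nu)=0\).
Differentiate and use \eqref{equation:velocity}, to get \(\xi(v)=B(\theta v,\nu)=0\).

By the theorem of Borel and Remmert \cite{BR}, \(S\) is a product of a torus and a rational homogeneous variety, and we have just seen that the torus is trivial.
So \(S\) is simply connected and has a K\"ahler--Einstein metric of positive Ricci curvature.
Apply theorem~\ref{theorem:symmetric}.
\end{proof}

Let \(\s=H^0(S,T)\).
We write \(\n'_x\subset\p'_x\subset\s\) and \(Y_S\subset\s\) for the corresponding objects on \(S\).

\begin{lemma}\label{lemma:standard}
Suppose that \(f\colon S\to X\) is a holomorphic immersion of Hermitian symmetric spaces of compact type, and that \(\alpha=s^tc\) for some holomorphic \(s\colon V\to T\).
Then \(f\) is a totally geodesic embedding.
\end{lemma}
\begin{proof}
By lemma~\ref{lemma:Levi}, the hypothesis says that the affine bundle \(f^*Y_X\) is induced from \(Y_S\) by a linear bundle map.
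So there is a holomorphic map \(\Phi\colon Y_S\to Y_X\subset\g\) which covers \(f\) and is affine on fibers.
The fiberwise affine functions on \(Y_S\) are the sections of an extension of \(T\) by \(\mathcal O\), so form a space of dimension at most \(1+\dim\s\).
The restrictions of the affine functions on \(\s\) already have that dimension.
Hence
\[
\Phi(h)=z+\sigma(h),
\]
for some \(z\in\g\) and some linear map \(\sigma\colon\s\to\g\) with \(\sigma\n'_x\subset\n_{f(x)}\) for all \(x\in S\).

We claim that the vector field \(\sigma(a)\) restricts along \(S\) to \(\theta a\), for all \(a\in\s\).
Take \(x\in S\) and \(h\in Y_S\) over \(x\), giving a grading \(\s=\s_{-1}\oplus\s_0\oplus\s_1\).
\begin{itemize}
\item For \(a\in\s_1\), both vector fields vanish at \(x\).
\item For \(a\in\s_{-1}\), the curve \(\Ad(e^{ta})h\) has velocity \(a\). Apply \eqref{equation:velocity} to its image under \(\Phi\).
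\item For \(a=[b,\eta]\) with \(b\in\s_{-1}\) and \(\eta\in\s_1\), the curve \(\sigma(\Ad(e^{tb})\eta)\) lies in the nilradicals of a curve of points through \(f(x)\). So its velocity \(\sigma(a)\) lies in \(\p_{f(x)}\).
\end{itemize}
Since such brackets span \(\s_0\), the claim follows.

Let \(\g_S\subset\g\) be the Lie algebra of vector fields whose restrictions along \(S\) lie in \(\theta\s\).
By the claim, \(\g_S\to\s\) is onto.
Its kernel \(\z\) consists of the vector fields vanishing on \(S\), and contains \(z=\Phi(h)-\sigma(h)\).
Take a Levi subalgebra of \(\g_S\), and in it the ideal which maps isomorphically to \(\s\).
This gives a Lie algebra morphism \(\rho\colon\s\to\g_S\) splitting the projection.
It satisfies \(B(\rho\s,\z)=0\), because \(\z\) is spanned by the other ideals of the Levi subalgebra and the radical of \(\g_S\).
The map \(f\) is \(\rho\)-equivariant.

Choose compact real forms of \(\s\) and \(\g\) compatible with \(\rho\), and write \(A^\dagger\) for the resulting adjoint.
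Take the self-adjoint grading elements \(h\) over \(x\) and \(H\) over \(f(x)\), and grade \(\g\) by \(H\).
Then \(\rho h\in\p_{f(x)}\), while
\[
\Phi(h)-\rho h\in\z,\qquad\Phi(h)-H\in\n_{f(x)} .
\]
Hence \(B(\rho h,\rho h)=B(\Phi(h),\rho h)=B(H,\rho h)\).
In a suitable basis \(\eta_i\) of \(\n'_x\), we have \(h=\sum[\eta_i,\eta_i^\dagger]\).
Let \(A_i\) be the \(\g_0\)-component of \(\rho\eta_i\in\g_0\oplus\g_1\).
Then \([\rho h-H,\rho\eta_i]=A_i\), so
\[
0=B(\rho h-H,\rho h)=\sum_iB\bigl(A_i,(\rho\eta_i)^\dagger\bigr)=\sum_i|A_i|^2 .
\]
Therefore \(\rho\n'_x\subset\g_1\).
Taking adjoints, \(\rho\) preserves the gradings, so carries transvections to transvections.
Its orbit \(f(S)\) is thus totally geodesic.
This orbit is a rational homogeneous variety, so is simply connected, and \(f\) is an embedding.
\end{proof}

\begin{proposition}\label{proposition:compact}
Every split immersion \(f\colon S\to X\) is an embedding onto a graph, as in theorem~\ref{theorem:graph}.
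\end{proposition}
\begin{proof}
Apply proposition~\ref{proposition:decomposition}.
By property (1),
\[
K\oplus[K,K']\oplus K'\quad\text{and}\quad N\oplus[N,N']\oplus N'
\]
are commuting semisimple subalgebras of the fibers of \(V\oplus\lv\oplus V^*\).
They form holomorphic subbundles, as they are defined from the semisimple part of \(C_p\).

By property (3), there are local holomorphic sections \(H_a\) of \(f^*Y_X\) whose differences \(H_a-H_b\) lie in \(K'\oplus N'\).
Each \(H_a\) identifies \(S\times\g\) locally with \(V\oplus\lv\oplus V^*\).
The transition maps are \(\exp\ad\eta\) with \(\eta\in K'\oplus N'\), and these preserve both subalgebras.
So we obtain two holomorphic subbundles \(\h_K,\h_N\subset S\times\g\).
The Killing form is nondegenerate on them.
The orthogonal projections onto them are holomorphic functions on \(S\), so \(\h_K\) and \(\h_N\) are constant.

The values of \(H_a\) normalize \(\h=\h_K\oplus\h_N\), and so the derivatives of \(H_a\) do too.
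The normalizer of \(\h\) is the sum of \(\h\) and its centralizer, both graded by \(H_a\).
An element of \(V\) which centralizes \(\h\) lies in \(K\) and commutes with \(K'\), so is zero.
By \eqref{equation:velocity}, \(\theta T\subset K\oplus N\).

Therefore \(f(S)\) lies in one \(\h\)-orbit.
This orbit is a product \(X_K\times X_N\) of Hermitian symmetric spaces of compact type.
The component \(f_1\colon S\to X_K\) has differential \(\Pi_K\theta\), so is an immersion by \eqref{equation:rK} and lemma~\ref{lemma:compact.symmetric}.
The \(\h_K\)-components of the \(H_a\) are grading elements for \(X_K\).
Their differences are the \(K'\)-components of the \(H_a-H_b\), so the class \(\alpha\) of the map \(f_1\) is \(s^tc\).
By lemma~\ref{lemma:standard}, \(f_1\) is a totally geodesic embedding, for some compact real form of \(\h_K\).

Extend this form, together with a compact real form of \(\h_N\), to a compact real form of \(\g\).
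The nilradicals \(K'\) and \(N'\) lie in that of \(X\), so \(X_K\times X_N\) is totally geodesic.
Let \(X_1=f_1(S)\) and \(X_0=X_N\).
\end{proof}

We prove theorem~\ref{theorem:graph}.

\begin{proof}
Propositions~\ref{proposition:noncompact} and~\ref{proposition:compact} give one direction.
Conversely, along a totally geodesic complex product \(X_1\times X_0\), the orthogonal projection \(T\tilde X\to TX_1\) is parallel, hence holomorphic, and it is \(\pi_1(S)\)-invariant.
It maps the tangent bundle of the graph isomorphically to \(TX_1\), so gives a splitting.
\end{proof}

\section{Example: graphs which are not totally geodesic}\label{section:examples}

\begin{example}
Take a ramified covering \(C\to C'\) of compact Riemann surfaces of genus at least two.
Its lift is a holomorphic map of the disk \(\Delta\), whose graph in \(\Delta\times\Delta\) is invariant under an action of \(\pi_1(C)\) through \(\SU(1,1)\times\SU(1,1)\).
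Any bounded symmetric domain \(\Omega\) of rank at least two contains a totally geodesic bidisk, and this action extends to \(\Omega\).
So \(C\) is a split submanifold of \(\pi_1(C)\backslash\Omega\).
It is not totally geodesic, since the differential of the covering vanishes somewhere but not everywhere.
Hence corollary~\ref{corollary:dimension} is sharp in type \(IV\).
\end{example}

\begin{example}
Livn\'e \cite{Livne} found compact quotients \(S\) of the ball \(\mathbb B^2\) with nonconstant holomorphic maps to curves of genus at least two.
After a finite covering, \(\pi_1(S)\) lifts to \(\SU(2,1)\times\SU(1,1)\subset\SU(3,2)\).
The graph in \(\mathbb B^2\times\Delta\) gives a split surface in a quotient of \(I_{2,3}\).
It is not totally geodesic, since \(T\mathbb B^2\) has no parallel line subbundle.
Hence corollary~\ref{corollary:dimension} is sharp in \(I_{2,3}\).
\end{example}

\begin{example}
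The product \(\mathbb P^a\times\mathbb P^b\) is totally geodesic in the Grassmannian of 2-planes in \(\mathbb C^{a+1}\oplus\mathbb C^{b+1}\).
The graph of any holomorphic map \(\mathbb P^a\to\mathbb P^b\) splits there, whatever its degree.
\end{example}

\section{Conclusion}

A splitting does not in general induce a parabolic geometry on a submanifold in any obvious way, but it does tie the ambient Levi reductions to the connections on the canonical bundle of the submanifold, and this is enough to force local symmetry.
We used compactness of \(S\) to make invariant polynomials constant and to integrate by parts.
We do not know whether theorem~\ref{theorem:graph} extends to noncompact subvarieties of Shimura varieties with split logarithmic tangent sequence, as the case of curves \cite{MV} suggests.
Theorem~\ref{theorem:graph} also leaves open the best bound in corollary~\ref{corollary:dimension} for the remaining domains, but reduces it to the existence of equivariant holomorphic maps between bounded symmetric domains which are not totally geodesic.

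\begin{thebibliography}{99}

\bibitem{BR} A. Borel and R. Remmert, \emph{\"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten}, Math. Ann. \textbf{145} (1962).

\bibitem{Ding} C. Ding, \emph{Splitting submanifolds in rational homogeneous spaces of Picard number one}, Math. Z. \textbf{301} (2022).

\bibitem{Jahnke} P. Jahnke, \emph{Submanifolds with splitting tangent sequence}, Math. Z. \textbf{251} (2005).

\bibitem{Kobayashi} S. Kobayashi, \emph{The first Chern class and holomorphic tensor fields}, Nagoya Math. J. \textbf{77} (1980).

\bibitem{KO} S. Kobayashi and T. Ochiai, \emph{Holomorphic structures modeled after compact Hermitian symmetric spaces}, Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981.

\bibitem{Livne} R. Livn\'e, \emph{On certain covers of the universal elliptic curve}, Ph.D. thesis, Harvard University, 1981.

\bibitem{Loos} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, Mathematical Lectures, University of California, Irvine, 1977.

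\bibitem{McKayHartogs} B. McKay, \emph{The Hartogs extension problem for holomorphic parabolic and reductive geometries}, arXiv preprint, 2013.

\bibitem{McKayKE} B. McKay, \emph{Holomorphic geometric structures on K\"ahler--Einstein manifolds}, arXiv:1308.1613.

\bibitem{Mok1989} N. Mok, \emph{Metric rigidity theorems on Hermitian locally symmetric manifolds}, World Scientific, 1989.

\bibitem{Mok2005} N. Mok, \emph{On holomorphic immersions into K\"ahler manifolds of constant holomorphic sectional curvature}, Sci. China Ser. A \textbf{48} (2005), suppl.

\bibitem{MokNg} N. Mok and S.-C. Ng, \emph{On compact splitting complex submanifolds of quotients of bounded symmetric domains}, Sci. China Math. \textbf{60} (2017).

\bibitem{MV} M. M\"oller and E. Viehweg, \emph{Kobayashi geodesics in \(\mathcal A_g\)}, J. Differential Geom. \textbf{86} (2010).

\bibitem{vdV} A. van de Ven, \emph{A property of algebraic varieties in complex projective spaces}, Colloque de G\'eom\'etrie Diff\'erentielle Globale (Bruxelles, 1958), 1959.

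\end{thebibliography}

\end{document}
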